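\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
Let $K$ be the function field of a curve over an algebraically closed field of characteristic $p>0$. We determine when all log del Pezzo surfaces over $K$ have a rational point:

--- If $p\geq 5$, they all have one.

--- If $p\in\{2,3\}$, some of them have no zero-cycle of degree one, but all of them have a point over $K^{1/p}$.
\end{abstract}

\title[Rational points of log del Pezzo surfaces]{On rational points of log del Pezzo surfaces over function fields of curves}
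\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Tsen's theorem and the minimal model program for threefolds lead to the question below, which was studied by Bernasconi and Tanaka in \cite{BT22}.\\

\emph{Let $K$ be the function field of a curve over an algebraically closed field of characteristic $p$. Let $X$ be a del Pezzo surface over $K$ with klt singularities. Does $X$ have a $K$-rational point?}\\

Such surfaces occur as generic fibres of three-dimensional Mori fibre spaces over a curve, and a rational point is then a section. The question is the two-dimensional klt case of the conjecture of Lang and Manin that Fano varieties over $C_1$ fields have rational points. The theorems of Graber--Harris--Starr \cite{GHS} and de Jong--Starr \cite{dJS} do not answer it when $p>0$. Indeed $K$ is then imperfect, so that a resolution of $X$ need not be smooth over $K$, or even geometrically normal.\\

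A rational point is known to exist under any one of these conditions.
\begin{itemize}
\item $X$ is smooth, or $p=0$ (Manin \cite{Manin}, Colliot-Th\'el\`ene \cite{CT}).
\item $p\geq 7$ (Bernasconi--Tanaka \cite{BT22}).
\item $X$ is regular of Picard number one, which is the case arising from terminal threefolds (Bernasconi--Tanaka \cite{BT24}).
\end{itemize}
In the three remaining characteristics, Bernasconi and Tanaka \cite{BT22} find a point over a purely inseparable extension of $K$, namely
\begin{itemize}
\item over $K^{1/p}$ when $p\in\{3,5\}$,
\item over $K^{1/4}$ when $p=2$.
\end{itemize}
Their theorem leaves open whether these extensions are needed.\\

We answer the question in these three characteristics. The answer is negative in two of them:

\begin{thm}
\label{th:1}
Let $K$ be the function field of a curve over an algebraically closed field of characteristic $p\in\{2,3\}$. There is a log del Pezzo surface over $K$, of Picard number one, all of whose closed points have degree divisible by $p$.
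\end{thm}

We obtain the surface by contracting an inseparable multisection of a ruled surface over a regular curve of genus one. This way of producing log del Pezzo surfaces in characteristics two and three is due to Tanaka \cite{Tanaka-pathologies}, who used it to construct torsion line bundles. We carry it out over a curve with no zero-cycle of degree one, and check that the contraction does not create a rational point.\\

The second theorem gives a positive answer in characteristic five, and replaces $K^{1/4}$ by $K^{1/2}$ in characteristic two. Like the results of \cite{BT22}, it allows a boundary divisor (see \S\ref{sect:surfaces} for the terminology).

\begin{thm}
\label{th:2}
Let $K$ be the function field of a curve over an algebraically closed field of characteristic $p>0$, and $X$ a surface of del Pezzo type over $K$. Then $X(K^{1/p})\neq\varnothing$. Moreover $X(K)\neq\varnothing$ in each of the cases below.
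\begin{enumerate}[(i)]
\item $p\geq 5$.
\item $H^1(X,\Oc_X)=0$.
\item $X$ has canonical singularities and $-K_X$ is ample.
\end{enumerate}
\end{thm}

By Theorem~\ref{th:1}, neither the field $K^{1/p}$ nor the bound $p\geq5$ can be improved. For the proof we follow the strategy of \cite{BT22}: we reduce to a conic bundle, and bound the degree of its negative curve over the base. We then exclude the degrees four and five by means of the self-intersection of the canonical class, for which we give an upper bound that remains valid when the generic fibre is not smooth. Nothing is claimed here about smooth Fano varieties of higher dimension.

We fix our conventions in \S\ref{sect:notation}. The surfaces of Theorem~\ref{th:1} are constructed in \S\ref{sect:examples}, and \S\ref{sect:existence} contains the proof of Theorem~\ref{th:2}.

\section{Notation}
\label{sect:notation}
\emph{From now on $k$ is an algebraically closed field of characteristic $p>0$, and $K$ is the function field of a smooth projective connected curve over $k$.}

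\subsection{The base field}
We fix a uniformiser $t\in K$ at a closed point of the curve. We write $s=t^{1/p}$ and $K'=K(s)$. Since $[K:K^p]=p$, we have $K'=K^{1/p}$, and this is the only inseparable extension of $K$ of degree $p$. By Tsen's theorem, every conic over a finite extension of $K$ has a rational point.

\begin{lemma}
\label{lemm:regular}
Let $V$ be a normal integral projective $K$-scheme such that $H^0(V,\Oc_V)=K$. Then $K(V)\otimes_KL$ is a field for every finite extension $L/K$.
\end{lemma}
\begin{proof}
The field $K$ is algebraically closed in $K(V)$. In particular $s\notin K(V)$, so that $K(V)$ and $K^{1/p}$ are linearly disjoint over $K$. By Mac Lane's criterion the extension $K(V)/K$ is separable, hence regular.
\end{proof}

\subsection{Curves}
\label{sect:curves}
A curve is an integral projective scheme of dimension one over a field. When it is a $K$-scheme, degrees are computed over $K$. The genus of a curve $B$ such that $H^0(B,\Oc_B)=K$ is $\dim_KH^1(B,\Oc_B)$.

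Let $C$ be a Gorenstein curve such that $\omega_C$ has negative degree, and $F=H^0(C,\Oc_C)$. Then $\omega_C^{-1}$ embeds $C$ as a conic in $\Pp^2_F$ \cite[Lemma~10.6]{Kollar}. For a curve over $K$, this gives
\begin{equation}
\label{eq:conic}
\deg\omega_C=-2[F:K].
\end{equation}
In this case $C$ has an $F$-rational point. If $C$ is smooth over $F$ at this point, then $C\simeq\Pp^1_F$. Otherwise $C$ is a cone over a closed point of degree two. In either case, the normalisation of $C$ is $\Pp^1_L$ for a finite extension $L/F$.

\subsection{Surfaces}
\label{sect:surfaces}
A surface is a normal integral projective $K$-scheme $X$ of dimension two such that $H^0(X,\Oc_X)=K$. It is geometrically integral by Lemma~\ref{lemm:regular}. We denote by $K_X$ a canonical divisor, by $\rho(X)$ the Picard number, and by $\equiv$ numerical equivalence. Intersection numbers are computed over $K$.

The surface $X$ is \emph{of del Pezzo type} if there is an effective $\Qq$-divisor $\Delta$ such that the pair $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. It is a \emph{log del Pezzo surface} if one may take $\Delta=0$. As in \cite{BT22} and \cite{Kollar}, these conditions concern the scheme $X$ itself, and not its base change to an algebraic closure of $K$.

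We will use Nishimura's lemma in this form: if $Y\dashrightarrow X$ is a rational map of surfaces and $y$ is a regular closed point of $Y$, then $X$ has a point over the residue field $\kappa(y)$.

\subsection{Conic bundles}

\begin{definition}
A \emph{Mori conic bundle} is a morphism $\pi\colon Y\to B$ from a regular surface onto a regular curve over $K$, such that $\pi_*\Oc_Y=\Oc_B$, the divisor $-K_Y$ is $\pi$-ample, and $\rho(Y)=2$. We denote by $\Phi$ the numerical class of $\pi^*b/[\kappa(b):K]$, which does not depend on the closed point $b\in B$.
\end{definition}

The generic fibre of $\pi$ is a regular conic over $K(B)$ by \S\ref{sect:curves}. Thus $\Phi^2=0$ and $K_Y\cdot\Phi=-2$.

\begin{lemma}
\label{lemm:fibres}
The fibre of a Mori conic bundle over a closed point $b$ is an integral conic over $\kappa(b)$.
\end{lemma}
\begin{proof}
As $\rho(Y)=2$, every class orthogonal to $\Phi$ is proportional to $\Phi$. Hence any two components of the fibre have intersection number zero. The fibre is connected, so that $\pi^*b=aC$ for a curve $C$ and an integer $a\geq 1$. By adjunction $\deg\omega_C=K_Y\cdot C=-2[\kappa(b):K]/a$. The field $H^0(C,\Oc_C)$ contains $\kappa(b)$, and \eqref{eq:conic} now shows that these two fields coincide and that $a=1$.
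\end{proof}

\begin{lemma}
\label{lemm:numerical}
Let $Y\to B$ be a Mori conic bundle, and $\Gamma\subset Y$ a curve of degree $m\geq1$ over $B$ such that $\deg\omega_\Gamma<0$. Let $d=[H^0(\Gamma,\Oc_\Gamma):K]$. Then $\Gamma^2=-dn$ for an integer $n$, and
\begin{align}
-K_Y&\equiv\frac2m\,\Gamma+\frac dm\Big(2-n+\frac{2n}m\Big)\Phi, \label{eq:class}\\
K_Y^2&=\frac{4d}m\Big(2-n+\frac nm\Big). \label{eq:square}
\end{align}
Moreover $K_Y\cdot\Gamma=d(n-2)$.
\end{lemma}
\begin{proof}
Every line bundle on $\Gamma$ has degree divisible by $d$, whence the existence of $n$. The last statement follows from adjunction and \eqref{eq:conic}. Since $\Phi^2=0$ and $\Gamma\cdot\Phi=m$, the classes $\Gamma$ and $\Phi$ form a basis of the numerical classes with rational coefficients. Each side of \eqref{eq:class} has intersection number $2$ with $\Phi$, and $d(2-n)$ with $\Gamma$. This proves \eqref{eq:class}, and we obtain \eqref{eq:square} by intersecting it with $-K_Y$.
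\end{proof}

\section{Surfaces without zero-cycles of degree one}
\label{sect:examples}
In this section $p\in\{2,3\}$.

\subsection{Two curves of genus one}
We consider the $K$-scheme $B$ defined by the equation
\begin{align}
y^2&=tx^4+t^2x^3z+t^3z^4 &&\text{in $\Pp(1,2,1)$, if $p=2$,} \label{eq:B2}\\
0&=x^3+tx^2y+ty^3+t^2z^3 &&\text{in $\Pp^2$, if $p=3$.} \label{eq:B3}
\end{align}

\begin{proposition}
\label{prop:curve}
The scheme $B$ is a regular curve of genus one, with $H^0(B,\Oc_B)=K$. All its closed points have degree divisible by $p$. There is a finite purely inseparable $K$-morphism $\Pp^1_{K'}\to B$ of degree $p$.
\end{proposition}
\begin{proof}
When $p=2$ the scheme $B$ is a double cover of $\Pp^1$ with algebra $\Oc\oplus\Oc(-2)$, and when $p=3$ it is a plane cubic. So it is Cohen--Macaulay, and $H^0(B,\Oc_B)$ and $H^1(B,\Oc_B)$ have dimension one.

The derivative of \eqref{eq:B2} with respect to $z$ is $t^2x^3$, and that of \eqref{eq:B3} with respect to $y$ is $tx^2$. Thus $B$ is smooth where $x\neq0$. The locus $x=0$ is a single closed point, which lies in the affine plane $z=1$. Its ideal in this plane is $(x,h)$, where $h=y^2-t^3$ if $p=2$, and $h=y^3+t$ if $p=3$. The equation of $B$ is congruent modulo $x^2$ to a nonzero scalar multiple of $h$. Hence $B$ is regular at this point too.

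We now extend scalars to $K'$. Put $w=y+sx^2+s^3z^2$ if $p=2$, and $w=y+sz$ if $p=3$. The equations become respectively
\[
w^2=t^2x^3z\qquad\text{and}\qquad x^3+tx^2y+tw^3=0.
\]
In both cases, the dense open subscheme $x=1$ is the affine line over $K'$ with coordinate $w$. Therefore $B\otimes_KK'$ is integral, with normalisation $\Pp^1_{K'}$. The composite $\Pp^1_{K'}\to B\otimes_KK'\to B$ is the required morphism.

Finally let $L/K$ be an extension of finite degree prime to $p$. As $k$ is algebraically closed, this degree is the sum of the ramification indices over the point at which $t$ is a uniformiser. So there is a valuation $v\colon L^\times\to\mathbb{Z}$ such that $e=v(t)$ is positive and prime to $p$.

Let $p=2$, and let $x,z\in L$ be not both zero. The valuations of $tx^4$ and $t^3z^4$, when finite, are congruent to $e$ and $3e$ modulo $4$. Their minimum $\mu$ is thus odd, and attained only once. The identity
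\[
(t^2x^3z)^4=t^2\cdot(tx^4)^3\cdot(t^3z^4)
\]
gives $v(t^2x^3z)>\mu$. So the right hand side of \eqref{eq:B2} has valuation $\mu$, and is not a square.

Let $p=3$, and let $x,y,z\in L$ be not all zero. The valuations of $x^3,ty^3,t^2z^3$, when finite, are distinct modulo $3$, so that their minimum $\mu$ is attained only once. The identity
\[
(tx^2y)^3=t^2\cdot(x^3)^2\cdot(ty^3)
\]
gives $v(tx^2y)>\mu$. So the right hand side of \eqref{eq:B3} is nonzero. In both cases $B(L)=\varnothing$.
\end{proof}

\subsection{The ruled surface}
We write $\Gamma=\Pp^1_{K'}$, and denote by $f\colon\Gamma\to B$ the morphism of Proposition~\ref{prop:curve}. For $p=3$, the next lemma is a special case of the structure theorem for Gorenstein triple covers \cite{CE}.

\begin{lemma}
\label{lemm:embedding}
There are a vector bundle $E$ of rank two on $B$ and a closed embedding $\Gamma\to\Pp(E)$ over $B$.
\end{lemma}
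\begin{proof}
The morphism $f$ is finite and flat. Let $A=f_*\Oc_\Gamma$. If $p=2$, we take $E=A$ and the embedding given by the surjection $f^*A\to\Oc_\Gamma$.

Let $p=3$. Since $\Gamma$ and $B$ are regular, the geometric fibres of $f$ are Gorenstein. They are also local of length three, hence given by an algebra $\Omega[u]/u^3$ over an algebraically closed field $\Omega$. The relative dualising sheaf $\omega_f$ is invertible, and $f_*\omega_f=A^\vee$. Let $E=(A/\Oc_B)^\vee\subset A^\vee$. On a geometric fibre, the $A$-module $A^\vee$ is freely generated by the linear form $\lambda$ which takes the coefficient of $u^2$, and $E$ has basis $\lambda,u\lambda$. Therefore $f^*E\to\omega_f$ is surjective, and the resulting finite morphism $\Gamma\to\Pp(E)$ is given by $(1:u)$ on each geometric fibre. It is a closed embedding on these fibres, hence a closed embedding by Nakayama's lemma.
\end{proof}

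The surface $Y=\Pp(E)$ is a Mori conic bundle over $B$, and $K_Y^2=0$ because $B$ has genus one. Lemma~\ref{lemm:numerical} applies to $\Gamma\subset Y$ with $d=m=p$. From \eqref{eq:square} we get $\Gamma^2=-pn$, where
\[
n=\frac{2p}{p-1}=\begin{cases}4&\text{if $p=2$,}\\3&\text{if $p=3$.}\end{cases}
\]

\subsection{The contraction}

\begin{proposition}
\label{prop:contraction}
There is a morphism $\varphi\colon Y\to X$ onto a log del Pezzo surface of Picard number one, which maps $\Gamma$ to a closed point $x_0$ and induces an isomorphism $Y-\Gamma\simeq X-\{x_0\}$. The residue field of $x_0$ is $K'$.
\end{proposition}
\begin{proof}
Let $c=1-2/n$ and $D=-(K_Y+c\Gamma)$. Thus $c=1/p$ in both cases, and \eqref{eq:class} reads
\[
D\equiv\frac1p(\Gamma+n\Phi).
\]
We have $D\cdot\Gamma=0$. Any other curve $C\subset Y$ satisfies $\Gamma\cdot C\geq0$ and $\Phi\cdot C\geq0$. The first inequality is strict if $C$ is a fibre, and the second is strict otherwise, so that $D\cdot C>0$. Also $D^2=n/p>0$. Hence $D$ is nef and big, and $\Gamma$ is the only curve on which it has degree zero.

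By a theorem of Keel \cite[Theorem~0.2]{Keel}, a nef line bundle on a projective scheme over a field of positive characteristic is semi-ample if it is so on the union of the subvarieties of positive dimension where it is not big. Here this union is $\Gamma=\Pp^1_{K'}$, on which $\Oc_Y(pD)$ is trivial. We obtain a morphism $\varphi\colon Y\to X$ onto a surface, such that $\varphi_*\Oc_Y=\Oc_X$ and $ND\sim\varphi^*H$ for an integer $N>0$ and an ample Cartier divisor $H$. This morphism is birational and contracts $\Gamma$ and no other curve. It is an isomorphism outside of $\Gamma$ by Zariski's main theorem, and $\rho(X)=1$.

Pushing forward, we find that $-NK_X\sim H$. Thus $-K_X$ is $\Qq$-Cartier and ample, and $\varphi^*K_X=K_Y+c\Gamma$. Since $Y$ and $\Gamma$ are regular and $c<1$, the surface $X$ is klt.

It remains to compute the residue field. For $j\geq 1$, the restriction of $\Oc_Y(-j\Gamma)$ to $\Gamma=\Pp^1_{K'}$ is $\Oc(jn)$, whose first cohomology group vanishes. So the maps $H^0(\Oc_{(j+1)\Gamma})\to H^0(\Oc_{j\Gamma})$ are surjective. By the theorem on formal functions, the limit of this system is the completion of $\Oc_{X,x_0}$. This local ring thus surjects onto the field $H^0(\Gamma,\Oc_\Gamma)=K'$.
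\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $X$ be the surface of Proposition~\ref{prop:contraction}. The point $x_0$ has degree $p$. Every other closed point of $X$ is a closed point of $Y$, and its degree is a multiple of that of its image in $B$. The latter is divisible by $p$, by Proposition~\ref{prop:curve}.
\end{proof}

\section{Existence of points}
\label{sect:existence}

\subsection{Reduction to conic bundles}
We will use the theorem of Bernasconi and Tanaka on sections of terminal del Pezzo fibrations, stated for the generic fibre.

\begin{theorem}[\cite{BT24}]
\label{th:regular}
A regular surface $Y$ over $K$ such that $-K_Y$ is ample and $\rho(Y)=1$ has a $K$-rational point.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:2}]
We assume that $X(K)=\varnothing$. We must show that $X(K')\neq\varnothing$, and that none of the conditions (i), (ii), (iii) holds.

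Choose $\Delta$ as in \S\ref{sect:surfaces}, with $\Delta=0$ if (iii) holds. Let $Y_0\to X$ be the minimal resolution, and write the pullback of $K_X+\Delta$ as $K_{Y_0}+\Delta_0$. The divisor $\Delta_0$ is effective by minimality, and its coefficients are smaller than one as $(X,\Delta)$ is klt. It vanishes if (iii) holds. Since $-(K_{Y_0}+\Delta_0)$ is nef and big, the divisor $K_{Y_0}$ is not pseudo-effective.

We run the minimal model program for the regular surface $Y_0$ \cite[Theorem~1.1]{Tanaka-MMP}. It contracts exceptional curves of the first kind, and yields a birational morphism $Y_0\to Y$, where $Y$ is either as in Theorem~\ref{th:regular}, or a Mori conic bundle over a curve $B$. By Nishimura's lemma $Y(K)=\varnothing$, so we are in the second case. Let $\Delta_Y$ be the pushforward of $\Delta_0$. It is effective with coefficients smaller than one, and $-(K_Y+\Delta_Y)$ is nef and big.

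Proposition~\ref{prop:pointless} below now shows that $p\leq3$, that $B$ has positive genus, that $K_Y^2\leq0$, and that $Y(K')\neq\varnothing$. In particular (i) fails, and $X(K')\neq\varnothing$ by Nishimura's lemma. If (iii) held, then $-K_Y$ would be nef and big, contradicting $K_Y^2\leq0$. Finally, klt surface singularities are rational \cite[Proposition~2.28]{Kollar}, so that $H^1(X,\Oc_X)=H^1(Y_0,\Oc_{Y_0})$. This group contains $H^1(B,\Oc_B)\neq0$ by the Leray spectral sequence, hence (ii) fails.
\end{proof}

\subsection{Conic bundles without rational points}

\begin{proposition}
\label{prop:pointless}
Let $Y\to B$ be a Mori conic bundle, and $g$ the genus of $B$. Let $\Delta$ be an effective $\Qq$-divisor on $Y$ with coefficients smaller than one, such that $D=-(K_Y+\Delta)$ is nef and big. If $Y(K)=\varnothing$, then
\[
g\geq1,\qquad K_Y^2\leq0,\qquad p\leq3,\qquad Y(K')\neq\varnothing.
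\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lemm:fibres} and Tsen's theorem, we have $B(K)=\varnothing$. So $B$ is not a conic, and $g\geq1$. By Lemma~\ref{lemm:bound} below,
\begin{equation}
\label{eq:bound}
K_Y^2\leq6(1-g)\leq0.
\end{equation}
The divisor $-K_Y=D+\Delta$ is big, so that it cannot be nef. Let $\Gamma$ be a curve such that $K_Y\cdot\Gamma>0$. Then $\Delta\cdot\Gamma<0$. Hence $\Gamma^2<0$, and $\Delta=c\Gamma+\Delta'$, where $0<c<1$ and $\Delta'$ is effective and does not contain $\Gamma$. We obtain
\[
\deg\omega_\Gamma=(K_Y+\Gamma)\cdot\Gamma=-D\cdot\Gamma+(1-c)\Gamma^2-\Delta'\cdot\Gamma<0.
\]
By Lemma~\ref{lemm:fibres} the curve $\Gamma$ lies in no fibre. We may thus apply Lemma~\ref{lemm:numerical}, whose notation $m,d,n$ we keep. As $K_Y\cdot\Gamma>0$, we have $n\geq3$.

The class $P=m\Gamma+dn\Phi$ is orthogonal to $\Gamma$, hence is nef. It is nonzero and $-K_Y$ is big, so that $-K_Y\cdot P>0$. This means that the coefficient of $\Phi$ in \eqref{eq:class} is positive, that is,
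\begin{equation}
\label{eq:mn}
(m-2)n<2m.
\end{equation}
Since $n\geq3$, it follows that $m\leq5$, and that $n=3$ when $m\in\{4,5\}$.

By \S\ref{sect:curves}, the normalisation of $\Gamma$ is $\Pp^1_L$ for a finite extension $L$ of $H^0(\Gamma,\Oc_\Gamma)$. By Lemma~\ref{lemm:regular}, the ring $K(B)\otimes_KL$ is a subfield of the function field of $\Gamma$. Therefore
\[
d\mid[L:K]\mid m.
\]
If $L/K$ were separable, then $B\otimes_KL$ would be a regular curve over $L$ dominated by $\Pp^1_L$. It would be isomorphic to $\Pp^1_L$ by L\"uroth's theorem, contradicting $g\geq1$. So $L/K$ is inseparable, and in particular $p\mid m$.

If $m=5$, then \eqref{eq:square} gives $K_Y^2=-8d/25$. This is not an integer, since $d\mid5$.

If $m=4$, then \eqref{eq:square} gives $K_Y^2=-d/4$ with $d\mid4$, so that $K_Y^2=-1$. Then $g=1$ by \eqref{eq:bound}. The pushforward to $B$ of the zero-cycle class $-K_Y\cdot K_Y$ is a divisor class of degree one. It is effective by the Riemann--Roch theorem, contradicting $B(K)=\varnothing$.

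Thus $m\leq3$, and $p=[L:K]=m$. Being inseparable of degree $p$ over $K$, the field $L$ is $K'$. The morphism $\Pp^1_L\to Y$ then provides a $K'$-point of $Y$.
\end{proof}

\begin{lemma}
\label{lemm:bound}
Let $\pi\colon Y\to B$ be a Mori conic bundle over a curve of genus $g\geq1$. Then $K_Y^2\leq6(1-g)$.
\end{lemma}
\begin{proof}
All fibres of $\pi$ are conics (Lemma~\ref{lemm:fibres}). By cohomology and base change, the sheaf $E=\pi_*\omega_Y^{-1}$ is locally free of rank three, and $Y$ embeds in $\Pp(E)$ in such a way that $\Oc(1)$ restricts to $\omega_Y^{-1}$. Its equation is a section $q$ of $\Sym^2E\otimes M$, for a line bundle $M$ on $B$. The adjunction formula gives $\deg E+\deg M=2-2g$, and computing in $\Pp(E)$ we find $K_Y^2=2\deg E+\deg M$. Hence the line bundle $N=(\det E)^{\otimes2}\otimes M^{\otimes3}$ satisfies
\[
\deg N=8(1-g)-K_Y^2.
\]
It will be enough to prove that $\deg N\geq2-2g$.

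If the generic fibre of $\pi$ is smooth, then the half-discriminant of $q$ is a nonzero section of $N$, and $\deg N\geq0\geq2-2g$.

Assume that the generic fibre is not smooth over $F=K(B)$. Being regular, it is smooth at each of its $F$-rational points. If $p\neq2$, or if $p=2$ and the polar form of $q$ is nonzero, then the radical of the polar form would contain a non-smooth rational point. So $p=2$ and the polar form vanishes. In local trivialisations of $E$ and $M$, we thus have
\[
q=a_0x_0^2+a_1x_1^2+a_2x_2^2,\qquad a_i\in\Oc_B.
\]
The generic fibre is nowhere smooth, hence $q$ is anisotropic over $F$. Therefore $a_0\neq0$, and
\[
a_1/a_0\notin F^2,\qquad a_2/a_0\notin F^2(a_1/a_0).
\]
So the differentials of $a_1/a_0$ and $a_2/a_0$ are linearly independent in $\Omega^1_{F/k}$, and the form
\[
\eta=a_0^3\,d\Big(\frac{a_1}{a_0}\Big)\wedge d\Big(\frac{a_2}{a_0}\Big)
=a_0\,da_1\wedge da_2+a_1\,da_2\wedge da_0+a_2\,da_0\wedge da_1
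\]
is a nonzero local section of $\Omega^2_{B/k}$. Multiplying all the $a_i$ by a unit $u$ multiplies $\eta$ by $u^3$. A change of basis of $E$ with matrix $(u_{ij})$ transforms $(a_0,a_1,a_2)$ by the matrix $(u_{ij}^2)$, whose entries have zero differential. It therefore multiplies $\eta$ by $\det(u_{ij})^2$. So the forms $\eta$ glue to a nonzero section of $N\otimes\Omega^2_{B/k}$.

Since $B$ is regular and $k$ is perfect, the curve $B$ is the generic fibre of a morphism from a smooth $k$-variety of dimension two to a smooth $k$-variety of dimension one. Thus $\Omega^2_{B/k}\simeq\omega_B$, a line bundle of degree $2g-2$. We conclude that $\deg N+2g-2\geq0$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{th:2} shows that every surface of del Pezzo type over $K$ without rational points is birational to a conic bundle over a regular curve of positive genus without rational points. Moreover this conic bundle contains a curve of negative self-intersection which is purely inseparable of degree $p$ over the base, as in \S\ref{sect:examples}.
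\end{remark}

\begin{thebibliography}{GHS03}

\bibitem[BT22]{BT22}
Fabio Bernasconi and Hiromu Tanaka.
\newblock On del {P}ezzo fibrations in positive characteristic.
\newblock {\em J. Inst. Math. Jussieu}, 21(1):197--239, 2022.

\bibitem[BT24]{BT24}
Fabio Bernasconi and Hiromu Tanaka.
\newblock Geometry and arithmetic of geometrically integral regular del {P}ezzo surfaces.
\newblock {\em Preprint}, 2024.

\bibitem[CE96]{CE}
Gianfranco Casnati and Torsten Ekedahl.
\newblock Covers of algebraic varieties {I}. {A} general structure theorem, covers of degree $3,4$ and {E}nriques surfaces.
\newblock {\em J. Algebraic Geom.}, 5(3):439--460, 1996.

\bibitem[CT87]{CT}
Jean-Louis Colliot-Th\'el\`ene.
\newblock Arithm\'etique des vari\'et\'es rationnelles et probl\`emes birationnels.
\newblock In {\em Proceedings of the International Congress of Mathematicians (Berkeley, 1986)}, pages 641--653. Amer. Math. Soc., Providence, RI, 1987.

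\bibitem[dJS03]{dJS}
A.~J. de~Jong and Jason Starr.
\newblock Every rationally connected variety over the function field of a curve has a rational point.
\newblock {\em Amer. J. Math.}, 125(3):567--580, 2003.

\bibitem[GHS03]{GHS}
Tom Graber, Joe Harris, and Jason Starr.
\newblock Families of rationally connected varieties.
\newblock {\em J. Amer. Math. Soc.}, 16(1):57--67, 2003.

\bibitem[Kee99]{Keel}
Se\'an Keel.
\newblock Basepoint freeness for nef and big line bundles in positive characteristic.
\newblock {\em Ann. of Math. (2)}, 149(1):253--286, 1999.

\bibitem[Kol13]{Kollar}
J\'anos Koll\'ar.
\newblock {\em Singularities of the minimal model program}, volume 200 of {\em Cambridge Tracts in Mathematics}.
\newblock Cambridge University Press, Cambridge, 2013.

\bibitem[Man66]{Manin}
Yuri~I. Manin.
\newblock Rational surfaces over perfect fields.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, (30):55--113, 1966.

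\bibitem[Tan18]{Tanaka-MMP}
Hiromu Tanaka.
\newblock Minimal model program for excellent surfaces.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 68(1):345--376, 2018.

\bibitem[Tan20]{Tanaka-pathologies}
Hiromu Tanaka.
\newblock Pathologies on {M}ori fibre spaces in positive characteristic.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 20(3):1113--1134, 2020.

\end{thebibliography}
\end{document}
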